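\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Palais--Smale sequences and Coron's problem]{Every Palais--Smale sequence is realized\\ by Coron's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: We determine the blow-up patterns of the problem
\[
\Delta u+|u|^{\frac4{n-2}}u=0\quad\text{in }\Omega',\qquad u=0\quad\text{on }\partial\Omega',
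\]
where $\Omega'$ is obtained from a smooth bounded domain $\Omega\subset\R^n$, $n\ge3$, by removing a bounded number of shrinking, well separated balls. A bounded sequence in $H^1_0(\Omega)$ is asymptotic to exact solutions in some such domains if and only if it is a Palais--Smale sequence. This is a converse to Struwe's global compactness theorem: the weak limit, the entire profiles, their centres and their scales can all be prescribed, and no nondegeneracy or symmetry is assumed. The number of holes is at most linear in the energy, which is optimal. We also show that every approximate solution whose error is polynomially small in terms of its energy lies near a nondegenerate solution in a domain with one hole of small capacity.

\section{Introduction}

Let $n\ge3$ and $p=\frac{n+2}{n-2}$. For an open set $D\subset\R^n$, consider the critical problem
\begin{equation}\label{P}
\Delta u+|u|^{p-1}u=0\quad\text{in }D,\qquad u\in H^1_0(D).
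\end{equation}
Here $H_0^1(D)$ is the closure of $C_c^\infty(D)$ in $\DD=D^{1,2}(\R^n)$, with norm $\|u\|^2=\int|\nabla u|^2$. Solutions for $D=\R^n$ will be called \emph{entire solutions}.

Pohozaev's identity \cite{Po} excludes nonzero solutions in a bounded strictly star-shaped domain. Positive solutions exist in annuli \cite{KW}, in domains with a small hole by the theorem of Coron \cite{Co}, and in domains with nontrivial $\mathbb Z_2$-homology by that of Bahri and Coron \cite{BC}. Several holes were treated by Rey \cite{Rey}, and contractible domains by Dancer, Ding and Passaseo \cite{Da,Di2,Pa}. Many sign-changing solutions that concentrate as the holes shrink have been found since \cite{MP,CMP,GMP,GMPP}. They are assembled from copies of $\pm U$, where
\[
U(y)=[n(n-2)]^{\frac{n-2}4}(1+|y|^2)^{-\frac{n-2}2}.
\]
Deng and Musso \cite{DM} went further, and used as a building block the sign-changing crown solution of \cite{dMPP}.

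Compactness theory allows far more. Fix a smooth bounded domain $\Omega$. A \emph{Palais--Smale sequence} is a bounded sequence $v_j\in H^1_0(\Omega)$ with $\Delta v_j+|v_j|^{p-1}v_j\to0$ in $H^{-1}(\Omega)$. By Struwe's theorem \cite{St} (see also \cite{BrC,So} for the separation of scales), along a subsequence there are a solution $Q_0$ of \eqref{P} in $\Omega$, possibly zero, nonzero entire solutions $Q_1,\dots,Q_k$, points $x_{ij}\in\Omega$ and scales $\la_{ij}\to0$ such that
\begin{equation}\label{S1}
\Big\|v_j-Q_0-\sum_{i=1}^k\la_{ij}^{-\frac{n-2}2}Q_i\Big(\frac{\cdot-x_{ij}}{\la_{ij}}\Big)\Big\|\to0,\qquad \|v_j\|^2\to\sum_{i=0}^k\|Q_i\|^2,
\end{equation}
\begin{equation}\label{S2}
\frac{\dist(x_{ij},\partial\Omega)}{\la_{ij}}\to\infty,\qquad
\frac{\la_{ij}}{\la_{mj}}+\frac{\la_{mj}}{\la_{ij}}+\frac{|x_{ij}-x_{mj}|^2}{\la_{ij}\la_{mj}}\to\infty\quad(i\ne m).
\end{equation}
Conversely, all data satisfying \eqref{S2} come from some Palais--Smale sequence. The question is which of these configurations are produced by exact solutions.

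The obstacle is that entire solutions are not classified. Many are known \cite{Di1,dMPP,Cl,FP}, but the usual finite dimensional reduction requires the kernel of the linearized operator to be generated by the conformal invariances. This condition of Duyckaerts, Kenig and Merle \cite{DKM} has been verified only for special families \cite{MW,MMW,NP,LS}. It is essential in \cite{DM} and in \cite{MW2}. It is also assumed in the most general realization theorem known to us, due to Neves, Pistoia and Wang \cite{NPW}. For the Brezis--Nirenberg problem with $n\ge5$, they obtain one-point blow-up with any profile satisfying this condition, up to a conformal transformation, and they leave open the case of several profiles.

We show that in Coron's problem every configuration occurs. For $N\ge0$ and $0<\ep<1$, an \emph{$(N,\ep)$-perforation} of $\Omega$ is a domain $\Omega\setminus\bigcup_l\overline B(z_l,r_l)$ with at most $N$ holes, such that the enlarged balls $B(z_l,r_l/\ep)$ are pairwise disjoint and contained in $\Omega$.

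\begin{theorem}\label{main}
Let $v_j\in H_0^1(\Omega)$ with $\|v_j\|^2\le E$. The following are equivalent.
\begin{itemize}
\item[(a)] $(v_j)$ is a Palais--Smale sequence.
\item[(b)] There are $N\ge0$, $\ep_j\to0$, $(N,\ep_j)$-perforations $\Omega_j$ of $\Omega$ and solutions $u_j$ of \eqref{P} in $\Omega_j$ such that $\|u_j-v_j\|\to0$.
\end{itemize}
In {\rm(b)} one can take $N\le C_nE$, with $C_n$ depending only on $n$. This order is optimal: for each $k\ge2$ there is a Palais--Smale sequence with $\|v_j\|^2\to k\|U\|^2$ for which {\rm(b)} requires $N\ge k-1$.
\end{theorem}

Thus towers, clusters, arbitrary bubble trees and concentration at $\partial\Omega$ all occur, with any profiles and over any weak limit $Q_0$. The profiles are obtained exactly, and not merely up to conformal transformations.

The second result uses a single hole and is quantitative, so that it also applies when the energy diverges. By a \emph{smooth ball} we mean a smoothly embedded closed $n$-ball in $\R^n$, and $\capa$ denotes Newtonian capacity. A solution $u$ of \eqref{P} is \emph{nondegenerate} if $\Delta+p|u|^{p-1}$ has trivial kernel in $H_0^1(D)$.

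\begin{theorem}\label{one}
There are $c,M>0$, depending only on $n$, with the following property. Let $D\subset\R^n$ be open and connected, $E\ge1$ and $0<\eta\le1$. If $v\in H^1_0(D)$ satisfies
\[
\|v\|^2\le E,\qquad \|\Delta v+|v|^{p-1}v\|_{H^1_0(D)^*}\le c\,(\eta/E)^M,
\]
then there are a smooth ball $K\subset D$ and a nondegenerate solution $u$ of \eqref{P} in $D\setminus K$ with
\[
\|u-v\|\le\eta,\qquad \capa K\le\eta\,|D|^{\frac{n-2}n}.
\]
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} For every entire solution $Q$ and every $\eta>0$ there is a smooth ball $K$ with the following property. If $0\in\Omega$, then for all small $\ep>0$ problem \eqref{P} in $\Omega\setminus\ep K$ has a nondegenerate solution $u_\ep$ with $\|u_\ep-\ep^{-\frac{n-2}2}Q(\cdot/\ep)\|\le\eta$.

{\rm(ii)} There is one bounded domain $\Omega^*$, smooth except at a single boundary point, such that every nonzero entire solution is a limit in $\DD$ of rescalings $\la_j^{\frac{n-2}2}u_j(x_j+\la_j\,\cdot)$, $\la_j\to0$, of solutions $u_j$ of \eqref{P} in $\Omega^*$.
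\end{corollary}

In these statements the holes are chosen according to the configuration to be realized. Some freedom is necessary, by the last part of Theorem \ref{main}. We do not decide whether a degenerate profile can be realized with one prescribed round hole, which is the setting of \cite{DM}.

Both theorems come from the homogeneity of the nonlinearity. It gives $\int|Q|^{p-1}QZ=0$ for every solution $Q$ and every element $Z$ of its linearized kernel. A small hole at $y$ acts on $Z$ through its capacity times $Q(y)Z(y)$. The identity shows that these actions can be balanced with positive capacities, so that the radii can serve as the unknowns of the reduced problem. Cancelling a cokernel with geometric parameters is a familiar idea in gluing, see for instance \cite{Ka}. For Theorem \ref{one}, homogeneity shows that the potential $t|v|^{p-1}$ shifts the linearized spectrum while keeping a multiple of $v$ an approximate solution. We replace this potential by holes following Cioranescu and Murat \cite{CM} (see also \cite{DMa}), and join the holes by thin tubes in the spirit of \cite{Da,Di2,Pa}.

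Section \ref{blocks} describes the building blocks and selects the centres of the holes. The first approximation is studied in Section \ref{first} and the reduced problem in Section \ref{expa}. Section \ref{scheme} proves Theorem \ref{main}, using two propositions established in Sections \ref{lin} and \ref{nonlin}. Section \ref{single} proves Theorem \ref{one} and Corollary \ref{cor}. Two standard lemmas are placed in the Appendix.

\section{Building blocks: arbitrary solutions and their kernels}\label{blocks}

Write $f(t)=|t|^{p-1}t$, $2^*=\frac{2n}{n-2}$, $2_*=\frac{2n}{n+2}$, $\kappa=(n-2)|S^{n-1}|$ and $\langle u,v\rangle=\int\nabla u\cdot\nabla v$. The norm of $L^q=L^q(\R^n)$ is $\|\cdot\|_q$, and functions are extended by zero. Let $G=(-\Delta)^{-1}:L^{2_*}\to\DD$, let $P_D$ be the orthogonal projection of $\DD$ onto $H^1_0(D)$, and put $G_D=P_DG$. This is the integral operator given by the Green function of $D$, so $|G_Dh|\le G|h|$. Problem \eqref{P} reads $u=G_Df(u)$.

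We recall some standard facts. By the H\"older and Hardy--Littlewood--Sobolev inequalities,
\begin{equation}\label{HLS}
\|G_D(V\phi)\|\le C\|V\|_{\frac n2}\|\phi\|_{2^*},\qquad \|G_D(V\phi)\|_q\le C_q\|V\|_{\frac n2}\|\phi\|_q\quad\Big(\frac n{n-2}<q<\infty\Big).
\end{equation}
Multiplication by $V\in L^{n/2}$ is compact from $\DD$ to $L^{2_*}$, and hence so is its adjoint $GV:L^{2^*}\to\DD$. The map $f:L^{2^*}\to L^{2_*}$ is $C^1$, and with $\alpha=\min\{1,p-1\}$,
\begin{equation}\label{Hol}
\|f'(u)-f'(w)\|_{\frac n2}\le C(\|u\|_{2^*}+\|w\|_{2^*})^{p-1-\alpha}\|u-w\|_{2^*}^\alpha .
\end{equation}
For $0\le V\in L^{n/2}$, the eigenvalues $\mu_k$ of $-\Delta\phi=\mu V\phi$ in $H_0^1(D)$, repeated with multiplicity, obey the Cwikel--Lieb--Rozenblum bound \cite[Theorem XIII.12]{RS}
\begin{equation}\label{CLR}
\#\{k:\mu_k\le\mu\}\le C_n\,\mu^{n/2}\int V^{n/2}.
\end{equation}
We shall also use Mosco's criterion:
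\begin{itemize}
\item[(M)] $P_{D_j}\to P_D$ strongly, provided that each element of a dense subset of $H^1_0(D)$ eventually belongs to $H^1_0(D_j)$, and that all weak limit points of sequences $\phi_j\in H^1_0(D_j)$ belong to $H^1_0(D)$.
\end{itemize}
Finite sets and smooth arcs have zero capacity, so removing them does not change $H_0^1(D)$.

A \emph{building block} is a pair $(D,Q)$, where $D=\Omega$ or $D=\R^n$ and $Q$ solves \eqref{P} in $D$. Set
\[
\KK=\{Z\in H_0^1(D):-\Delta Z=f'(Q)Z\text{ in }D\}.
\]
Since $\int|Q|^{2^*}=\|Q\|^2$, \eqref{CLR} gives
\begin{equation}\label{dim}
\dim\KK\le C_n\|Q\|^2 .
\end{equation}
By the Brezis--Kato theorem \cite{BK}, applied also to the Kelvin transforms when $D=\R^n$, the functions $Q$ and $Z\in\KK$ belong to $C^1(D)$ and satisfy
\begin{equation}\label{decay}
|Q(x)|+|Z(x)|\le C(1+|x|)^{2-n}.
\end{equation}
The two equations give $\int f(Q)Z=\langle Q,Z\rangle=p\int f(Q)Z$. Hence
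\begin{equation}\label{orth}
\int f(Q)Z=\langle Q,Z\rangle=0\qquad\text{for all }Z\in\KK .
\end{equation}
Take an orthonormal basis $(Z_\nu)$ of $\KK$ and define
\[
\Pi\phi=\sum_\nu Z_\nu\int f'(Q)Z_\nu\phi,\qquad e(y)=Q(y)\sum_\nu Z_\nu(y)Z_\nu\in\KK .
\]
On $H_0^1(D)$, $\Pi$ is the orthogonal projection onto $\KK$. Also $\langle e(y),Z\rangle=Q(y)Z(y)$ for $Z\in\KK$.

\begin{lemma}\label{centres}
Let $F$ be a finite set. There are distinct points $y_1,\dots,y_N\in D\setminus F$, with $N\le2\dim\KK$, and numbers $\bar a_l>0$ such that the vectors $e(y_l)$ span $\KK$ and $\sum_l\bar a_le(y_l)=0$.
\end{lemma}

\begin{proof}
If $\KK=\{0\}$, take $N=0$. Otherwise we claim that $0$ is an interior point of the convex hull of $e(D\setminus F)$. If it is not, there is $Z\in\KK\setminus\{0\}$ with $QZ\ge0$ in $D\setminus F$. Then \eqref{orth} forces $QZ\equiv0$, and so $\|Z\|^2=\int f'(Q)Z^2=0$, a contradiction.

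By Steinitz's theorem \cite{DGK}, an interior point of the convex hull of a set in $\R^d$ is interior to the convex hull of at most $2d$ of its points. This gives points $y_l$ for which the $e(y_l)$ span $\KK$. For small $s>0$ we can write $-s\sum e(y_l)=\sum\theta_le(y_l)$ with $\theta_l\ge0$. Take $\bar a_l=\theta_l+s$.
\end{proof}

\section{The first approximation}\label{first}

Fix a building block, a finite set $F$, and points and weights as in Lemma \ref{centres}. Choose affine functions $a_l:\KK\to\R$ with $a_l(0)=\bar a_l$ and
\begin{equation}\label{ab}
\sum_la_l(b)\,e(y_l)=b\qquad\text{for all }b\in\KK .
\end{equation}
Let $\BB\subset\KK$ be a closed ball centred at $0$ on which all the $a_l$ are positive. Fix $\sigma>0$ so that the balls $\overline B(y_l,\sigma)$ are disjoint and contained in $D\setminus F$. For small $\delta>0$ and $b\in\BB$, put
\[
r_l=(\delta a_l(b))^{\frac1{n-2}},\qquad D_b=D\setminus\bigcup_l\overline B(y_l,r_l).
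\]
The dependence on $\delta$ is omitted from the notation. In this section and the next, $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ and are uniform in $b\in\BB$. By (M), the map $b\mapsto P_{D_b}$ is strongly continuous for fixed $\delta$, and $P_{D_b}\to P_D$ strongly as $\delta\to0$, uniformly in $b$.

The first approximation is $P_{D_b}Q$. To describe it, let
\[
\omega_l(x)=\min\{1,(r_l/|x-y_l|)^{n-2}\},\qquad\omega=\sum_l\omega_l .
\]
Direct computation, using $(n-2)p>n$, gives
\begin{equation}\label{omega}
\|\omega_l\|^2=\kappa\delta a_l(b),\qquad \langle\omega_l,\omega_m\rangle=O(\delta^2)\ \ (l\ne m),\qquad \|\omega\|_p=O(\delta^{\frac n{n+2}}).
\end{equation}
Moreover $\delta^{-1/2}\omega_l\rightharpoonup0$ in $\DD$, since these functions are bounded in $\DD$ and tend to $0$ away from $y_l$.

\begin{lemma}\label{proj}
Let $g\in H^1_0(D)\cap C^1(D)$ be bounded. Then
\[
|g-P_{D_b}g|\le\|g\|_\infty\,\omega,\qquad \Big\|g-P_{D_b}g-\sum_lg(y_l)\omega_l\Big\|=o(\sqrt\delta).
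\]
\end{lemma}

\begin{proof}
The first bound holds outside $D_b$. Since $g-P_{D_b}g$ and $\omega$ belong to $\DD$ and are harmonic in $D_b$, it holds in $D_b$ by the weak maximum principle.

Take $\chi_l\in C_c^\infty(B(y_l,\sigma))$ equal to $1$ near $y_l$, and set $\tilde g=g\sum\chi_l\omega_l$ and $g^*=\sum g(y_l)\omega_l$. Then $g-\tilde g\in H_0^1(D_b)$ and $P_{D_b}g^*=0$. Therefore
\[
g-P_{D_b}g-g^*=(I-P_{D_b})(\tilde g-g^*).
\]
The gradient of $\tilde g-g^*$ is the sum over $l$ of $(\chi_lg-g(y_l))\nabla\omega_l+\omega_l\nabla(\chi_lg)$. The first term is $o(\sqrt\delta)$ in $L^2$. Indeed, $\chi_lg-g(y_l)$ is bounded, continuous and zero at $y_l$, while $\int_{|x-y_l|>s}|\nabla\omega_l|^2=O(\delta^2)$ for each $s>0$. The second term is also $o(\sqrt\delta)$ in $L^2$, because $\delta^{-1/2}\omega_l\to0$ in $L^2_{\rm loc}$.
\end{proof}

\section{The expansion of the multiplier}\label{expa}

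In place of \eqref{P} in $D_b$, we first solve
\begin{equation}\label{mod}
w-G_{D_b}f(w)+\Pi(w-Q)=0,\qquad w\in\DD .
\end{equation}
A solution of \eqref{mod} solves \eqref{P} in $D_b$ when the multiplier $\Pi(w-Q)$ vanishes. The solutions we construct will satisfy
\begin{equation}\label{bounds}
\|w-Q\|\le C\sqrt\delta,\qquad\|w-Q\|_p\le C\delta^{\frac n{n+2}} .
\end{equation}
The second bound is the one that makes the nonlinear terms negligible in every dimension.

\begin{proposition}\label{mult}
If $w$ satisfies \eqref{mod} and \eqref{bounds}, then $\Pi(w-Q)=-\kappa\delta\,b+o(\delta)$.
\end{proposition}

\begin{proof}
Let $\psi=w-Q$, which belongs to $H_0^1(D)$ by \eqref{mod}. Fix $Z\in\KK$ and put $\zeta=Z-P_{D_b}Z$. By \eqref{orth}, $\langle w,Z\rangle=\int f'(Q)\psi Z$. Taking the scalar product of \eqref{mod} with $Z$ and using \eqref{orth} again, we find
\begin{align*}
\langle\Pi\psi,Z\rangle&=\int f(w)(Z-\zeta)-\int f'(Q)\psi Z\\
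&=\int\big[f(w)-f(Q)-f'(Q)\psi\big]Z-\int\big[f(w)-f(Q)\big]\zeta-\int f(Q)\zeta=:I_1-I_2-I_3 .
\end{align*}

\emph{Estimate of $I_1$.} If $p\le2$, the bracket is at most $C|\psi|^p$ in absolute value, and $\int|\psi|^p=O(\delta^{\frac n{n-2}})$. If $p>2$, that is $n\le5$, there is the additional term $C|Q|^{p-2}\psi^2$. By \eqref{decay}, $|Q|^{p-2}|Z|\le C(1+|x|)^{-4}$, which belongs to $L^{p/(p-2)}$. So this term contributes at most $C\|\psi\|_p^2=O(\delta^{\frac{2n}{n+2}})$. In both cases $I_1=o(\delta)$.

\emph{Estimate of $I_2$.} Since $|\zeta|\le C\omega\le C$,
\[
|I_2|\le C\|\psi\|_{2^*}\|f'(Q)\omega\|_{2_*}+C\int|\psi|^p .
\]
Multiplication by $f'(Q)$ is compact and $\delta^{-1/2}\omega\rightharpoonup0$, so $\|f'(Q)\omega\|_{2_*}=o(\sqrt\delta)$. Hence $I_2=o(\delta)$.

\emph{Estimate of $I_3$.} As $\zeta\in H^1_0(D)$ is orthogonal to $H_0^1(D_b)$, we have $I_3=\langle Q,\zeta\rangle=\langle Q-P_{D_b}Q,\zeta\rangle$. By Lemma \ref{proj}, \eqref{omega} and \eqref{ab},
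\[
I_3=\kappa\delta\sum_la_l(b)Q(y_l)Z(y_l)+o(\delta)=\kappa\delta\langle b,Z\rangle+o(\delta).
\]
Letting $Z$ run through a basis of $\KK$ completes the proof.
\end{proof}

\section{Scheme of the proof}\label{scheme}

The following proposition solves \eqref{mod}. It is proved in Section \ref{nonlin}.

\begin{proposition}\label{oneblock}
For small $\delta$ and all $b\in\BB$, equation \eqref{mod} has a solution $w_b$ satisfying \eqref{bounds}, with $C$ independent of $\delta$ and $b$. The map $b\mapsto w_b\in\DD$ is continuous, and $I-G_{D_b}f'(w_b)+\Pi$ is invertible on $\DD$.
\end{proposition}

Now suppose that \eqref{S1} and \eqref{S2} hold. Put $D_0=\Omega$, $x_{0j}=0$, $\la_{0j}=1$, and $D_i=\R^n$ for $i\ge1$. Define
\[
\tau_{ij}(y)=x_{ij}+\la_{ij}y,\qquad T_{ij}\phi=\la_{ij}^{-\frac{n-2}2}\phi\circ\tau_{ij}^{-1}.
\]
The $T_{ij}$ are isometries of $\DD$ and of $L^{2^*}$, and $Gf(T_{ij}\phi)=T_{ij}Gf(\phi)$. The second condition in \eqref{S2} holds for all $i\neq m$ in $\{0,\dots,k\}$. By density of $C_c^\infty$ it gives, for $\phi,\psi\in\DD$,
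\begin{equation}\label{weak}
T_{ij}^{-1}T_{mj}\phi\rightharpoonup0,\qquad\int|T_{ij}\phi\;T_{mj}\psi|^{\frac{2^*}2}\to0\qquad(i\ne m).
\end{equation}

Pass to a subsequence along which all the ratios $\la_{mj}/\la_{ij}$ converge in $[0,\infty]$ and all the points $\tau_{ij}^{-1}(x_{mj})$ converge in $\R^n\cup\{\infty\}$. Let $F_i$ be the set of finite limits of $\tau_{ij}^{-1}(x_{mj})$, $m\ne i$. We apply the preceding sections to each block $(D_i,Q_i)$, with $F=F_i$ and with common $\sigma$ and $\delta$. The resulting objects are denoted by $\KK_i$, $\Pi_i$, $y_{il}$, $r_{il}$, $\BB_i$, $D_{i,b_i}$ and $w_{i,b_i}$. For $b=(b_0,\dots,b_k)\in\mathbf B=\prod_i\BB_i$, set
\[
\Omega_{j,b}=\Omega\setminus\bigcup_{i,l}\tau_{ij}\big(\overline B(y_{il},r_{il})\big),\qquad W_{j,b}=\sum_{i=0}^kT_{ij}w_{i,b_i}.
\]

For large $j$, the larger balls $\tau_{ij}(\overline B(y_{il},\sigma))$ lie in $\Omega$ by \eqref{S2}, and they are pairwise disjoint. To see this, take $i\ne m$, ordered so that $\la_{mj}/\la_{ij}$ is bounded. By \eqref{S2}, the ball $\tau_{ij}^{-1}\tau_{mj}(\overline B(y_{ml},\sigma))$ either escapes to infinity or shrinks to a point of $F_i$. Thus it eventually misses every $\overline B(y_{il'},\sigma)$. Together with \eqref{dim} and \eqref{S1}, this shows that for large $j$
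\begin{equation}\label{perf}
\Omega_{j,b}\text{ is an }\big(N,C\delta^{\frac1{n-2}}\big)\text{-perforation of }\Omega,\qquad N=2\sum_i\dim\KK_i\le C_nE .
\end{equation}

Define $\Phi_{j,b}:\DD\to\DD$ by
\[
\Phi_{j,b}(u)=u-G_{\Omega_{j,b}}f(u)+\sum_{i=0}^kT_{ij}\Pi_i\big(T_{ij}^{-1}u-Q_i\big).
\]
The next proposition is also proved in Section \ref{nonlin}.

\begin{proposition}\label{many}
Fix a small $\delta$. For large $j$ and all $b\in\mathbf B$, the map $\Phi_{j,b}$ has a zero $u_{j,b}$, depending continuously on $b$, with $\sup_{b}\|u_{j,b}-W_{j,b}\|\to0$ as $j\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: {\rm(a)} implies {\rm(b)}.} Take any subsequence of $(v_j)$, and extract a further subsequence as above. The multipliers
\[
c_{ij}(b)=\Pi_i\big(T_{ij}^{-1}u_{j,b}-Q_i\big)\in\KK_i
\]
are continuous in $b$. The operator $\Pi_i$ has finite rank and the sets $\{w_{m,b_m}:b_m\in\BB_m\}$ are compact. So Proposition \ref{many} and \eqref{weak} give $c_{ij}(b)\to\Pi_i(w_{i,b_i}-Q_i)$ uniformly on $\mathbf B$. By Proposition \ref{mult}, if $\delta$ is small and then $j$ is large, the map
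\[
b\mapsto\Big(b_i+\frac{c_{ij}(b)}{\kappa\delta}\Big)_{i=0,\dots,k}
\]
sends $\mathbf B$ into itself. Brouwer's theorem gives a fixed point $b^j$, at which all the $c_{ij}$ vanish. Then $u_{j,b^j}$ solves \eqref{P} in $\Omega_{j,b^j}$, and by \eqref{S1} and \eqref{bounds},
\begin{equation}\label{close}
\limsup_{j\to\infty}\|u_{j,b^j}-v_j\|\le C\sqrt\delta .
\end{equation}

Here $\delta$ is arbitrarily small and the initial subsequence was arbitrary. By \eqref{perf} and \eqref{close}, for each $\ep\in(0,1)$ all but finitely many $v_j$ therefore lie within $\ep$ of a solution in a $(\lfloor C_nE\rfloor,\ep)$-perforation. A diagonal choice gives (b), with $\Omega_j=\Omega$ and $u_j=0$ for the finitely many initial indices.

\smallskip
\emph{Step 2: {\rm(b)} implies {\rm(a)}.} It suffices to show that $h_j=G_\Omega f(u_j)-u_j$ tends to $0$ in $\DD$. The functions $h_j\in H_0^1(\Omega)$ are bounded in $\DD$ and harmonic in $\Omega_j$. In particular $h_j\perp u_j$, so $\|h_j\|^2=\int f(u_j)h_j$, and it is enough to prove that $\|h_j\|_{2^*}\to0$. A bounded sequence in $\DD$ tends to $0$ in $L^{2^*}$ if all its translated and dilated weak limits vanish \cite{So}.

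So let $\tilde u_j,\tilde h_j$ be the images of $u_j,h_j$ under any sequence of such isometries, and suppose that $\tilde u_j\rightharpoonup u$ and $\tilde h_j\rightharpoonup h$ along a subsequence. We must show that $h=0$. After a further extraction, there are two cases.

Suppose first that one rescaled hole has radius bounded below and meets a fixed ball. Its enlarged ball then exhausts $\R^n$, and the hole converges to a ball, a half-space or $\R^n$. The function $u$ vanishes on this limit and solves \eqref{P} in its complement. The complement is empty or is mapped by an inversion onto a ball, up to one point. Hence $u=0$, by Pohozaev's identity and unique continuation. It follows that $|\tilde u_j|^p\rightharpoonup0$ in $L^{2_*}$. Since $|\tilde h_j+\tilde u_j|\le G(|\tilde u_j|^p)$, we obtain $h=0$.

Otherwise each rescaled hole escapes to infinity or shrinks to a point. The rescaled copies of $\Omega$ converge to $\R^n$, a half-space, a copy of $\Omega$, or a null set. In the last case $h=0$. In the others, $h$ belongs to $H^1_0$ of the limit domain and is harmonic there outside a finite set. So again $h=0$.

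\smallskip
\emph{Step 3: optimality.} Take distinct points $x_1,\dots,x_k\in\Omega$, put $\la_{ij}=j^{-i}$, and let
\[
v_j=\sum_{i=1}^kP_\Omega\Big[\la_{ij}^{-\frac{n-2}2}U\Big(\frac{\cdot-x_i}{\la_{ij}}\Big)\Big]\ge0 .
\]
This is a Palais--Smale sequence. Suppose that (b) holds with $N\le k-2$. Then $\|u_j^-\|_{2^*}\to0$ and $\|u_j^-\|^2=\|u_j^-\|_{2^*}^{2^*}$. By Sobolev's inequality and the maximum principle, $u_j>0$ in $\Omega_j$ for large $j$.

Along a subsequence the holes converge to at most $k-2$ points. Hence there are $i<m$ and a connected open set $O$ containing $x_i$ and a ball $\overline B(x_m,3\rho)$, with $O\subset\Omega_j$ for large $j$. Since $\|u_j-v_j\|\to0$,
\[
\int_{B(x_i,\la_{ij})}u_j^p\ge c\la_{ij}^{\frac{n-2}2},\qquad\sup_{B(x_m,\rho)}u_j\ge c\la_{mj}^{-\frac{n-2}2}.
\]
The first bound and $u_j\ge G_O(u_j^p)$ give $\inf_{B(x_m,2\rho)}u_j\ge c\la_{ij}^{(n-2)/2}$. Schoen's Harnack inequality (see \cite{LZ}) states that $\sup_{B_\rho}u\cdot\inf_{B_{2\rho}}u\le C_n\rho^{2-n}$ for positive solutions of $\Delta u+u^p=0$ in $B_{3\rho}$. It implies that $\la_{ij}/\la_{mj}=j^{m-i}$ is bounded, a contradiction.
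\end{proof}

\section{The linear problem}\label{lin}

We start with one building block.

\begin{lemma}\label{lin1}
Let $X$ be one of the spaces $\DD$, $L^{2^*}$, $L^p$, $L^p\cap L^{2^*}$. There are $\gamma,C>0$ such that, if $\delta\le\gamma$, $b\in\BB$ and $\|V-f'(Q)\|_{n/2}\le\gamma$, then $I-G_{D_b}V+\Pi$ is invertible on $X$, with inverse of norm at most $C$.
\end{lemma}

\begin{proof}
Let $A=G_Df'(Q)$ and $L=I-A+\Pi$. By \eqref{decay}, $\Pi$ is a bounded finite rank operator on $X$. The operator $A$ is compact from $L^{2^*}$ to $\DD$. By \eqref{HLS} it is bounded on $L^{q_0}$, where we fix $q_0\in(\frac n{n-2},p)$. Interpolation of compactness \cite{Kr} shows that $A$ is compact on $L^p$, and so on each of the four spaces. To invert $L$ it therefore suffices to show that it is injective.

Let $\phi\in X$ with $\phi=A\phi-\Pi\phi$. Note that $f'(Q)\in L^{n/2}\cap L^\infty$. If $\phi\in L^q$ with $p\le q<2_*$, the Hardy--Littlewood--Sobolev inequality gives $\phi\in L^{q'}$ with $\frac1{q'}=\frac1q-\frac2n$, and $q'<2^*$. After finitely many such steps, $\phi\in L^q$ for some $q\in[2_*,2^*]$. Then $f'(Q)\phi\in L^{2_*}$, and so $\phi\in H_0^1(D)$. On this space $I-A$ is self-adjoint with kernel $\KK$. Thus $(I-A)\phi$ and $\Pi\phi$ are orthogonal, and both vanish. Hence $\phi=0$.

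Since $P_{D_b}\to P_D$ strongly and $A$ is compact, $G_{D_b}f'(Q)=P_{D_b}A\to A$ in norm from $L^{2^*}$ to $\DD$, uniformly in $b$. These operators are uniformly bounded on $L^{q_0}$. By the Riesz--Thorin theorem they also converge in norm on $L^p$. In view of \eqref{HLS}, $I-G_{D_b}V+\Pi$ is a small perturbation of $L$ on $X$ when $\gamma$ is small.
\end{proof}

We turn to the setting of Proposition \ref{many}, with $\delta$ fixed. The next lemma uses Proposition \ref{oneblock}, whose proof does not depend on it.

\begin{lemma}\label{lin2}
As $j\to\infty$, $\sup_{b\in\mathbf B}\|\Phi_{j,b}(W_{j,b})\|\to0$. For large $j$, the operators $\Phi_{j,b}'(W_{j,b})$ are invertible on $\DD$, with inverses bounded independently of $j$ and $b$.
\end{lemma}

\begin{proof}
As $\mathbf B$ is compact, it suffices to prove both assertions along an arbitrary subsequence of indices and for parameters $b^j\to b$. Put
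\[
P_j=P_{\Omega_{j,b^j}},\qquad P^i=P_{D_{i,b_i}},\qquad w_i=w_{i,b_i},\qquad W_j=\sum_iT_{ij}w_i .
\]
Since $\|W_j-W_{j,b^j}\|\to0$, by \eqref{Hol} we may replace $W_{j,b^j}$ by $W_j$.

\emph{Step 1.} We claim that for each $i$,
\begin{equation}\label{mosco}
T_{ij}^{-1}P_jT_{ij}\to P^i\quad\text{strongly.}
\end{equation}
The left side is the projection associated with $\tau_{ij}^{-1}(\Omega_{j,b^j})$. The set $\tau_{ij}^{-1}(\Omega)$ equals $\Omega$ if $i=0$, and exhausts $\R^n$ otherwise. The rescaled holes of block $i$ converge to those of $D_{i,b_i}$.

Consider a hole of a block $m\ne i$. If $\la_{mj}/\la_{ij}$ is bounded, we have seen that its image under $\tau_{ij}^{-1}$ escapes to infinity or shrinks to a point of $F_i$. Suppose instead that $\la_{mj}/\la_{ij}\to\infty$. The points $\tau_{mj}^{-1}(x_{ij})$ converge to a point of $F_m\cup\{\infty\}$, so the hole is at distance at least $c\la_{mj}$ from $x_{ij}$. Its image again escapes to infinity.

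Thus every compact subset of $D_{i,b_i}\setminus F_i$ eventually lies in $\tau_{ij}^{-1}(\Omega_{j,b^j})$. Weak limits of functions in $H_0^1$ of these sets vanish almost everywhere outside the smooth domain $D_{i,b_i}$. So (M) gives \eqref{mosco}.

\emph{Step 2.} By homogeneity and continuity, for each $\theta>0$ and all real $s,t$,
\[
|f(s+t)-f(s)-f(t)|\le\theta(|s|^p+|t|^p)+C_\theta|st|^{p/2}.
\]
The same holds for $f'$, with $p-1$ in place of $p$. With \eqref{weak} and induction on the number of terms, this yields
\begin{equation}\label{split}
\Big\|f(W_j)-\sum_if(T_{ij}w_i)\Big\|_{2_*}+\Big\|f'(W_j)-\sum_if'(T_{ij}w_i)\Big\|_{\frac n2}\to0 .
\end{equation}
From \eqref{weak}, \eqref{mosco}, \eqref{split} and \eqref{mod},
\[
\Phi_{j,b^j}(W_j)=\sum_iT_{ij}\big[w_i-P^iGf(w_i)+\Pi_i(w_i-Q_i)\big]+o(1)=o(1).
\]

\emph{Step 3.} The operators $K_i=P^iGf'(w_i)-\Pi_i$ are compact on $\DD$, and $I-K_i$ is invertible by Proposition \ref{oneblock}. Since $Gf'(w_i)$ is compact, \eqref{mosco} and \eqref{split} give, in operator norm,
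\[
\Phi_{j,b^j}'(W_j)=I-\sum_iT_{ij}K_iT_{ij}^{-1}+o(1).
\]
By compactness and \eqref{weak}, $\|K_iT_{ij}^{-1}T_{mj}K_m\|\to0$ for $i\ne m$. Consequently
\[
\Phi_{j,b^j}'(W_j)=\prod_{i=0}^kT_{ij}(I-K_i)T_{ij}^{-1}+o(1).
\]
The product has an inverse of norm at most $\prod_i\|(I-K_i)^{-1}\|$, and the lemma follows.
\end{proof}

\section{The non-linear problem: proof of Propositions \ref{oneblock} and \ref{many}}\label{nonlin}

\begin{proof}[Proof of Proposition \ref{oneblock}]
Let $\Phi_b(w)$ be the left side of \eqref{mod}. Then $\Phi_b(Q)=Q-P_{D_b}Q=:h$. By Lemma \ref{proj} and \eqref{omega},
\[
\|h\|\le C\sqrt\delta,\qquad \|h\|_p\le C\delta^{\frac n{n+2}}.
\]
By Lemma \ref{lin1} and \eqref{Hol}, Lemma \ref{ift} applies on a ball of $\DD$ centred at $Q$, whose radius is independent of $\delta$ and $b$. It gives a zero $w_b$ with $\|w_b-Q\|\le C\sqrt\delta$, at which $\Phi_b'$ is invertible. It also gives $\|w_{b'}-w_b\|\le C\|\Phi_{b'}(w_b)\|$, which tends to $0$ as $b'\to b$.

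The function $\psi=w_b-Q$ solves the linear equation
\[
(I-G_{D_b}V+\Pi)\psi=-h,\qquad V=\int_0^1f'(Q+t\psi)\,dt,
\]
and $\|V-f'(Q)\|_{n/2}\to0$ as $\delta\to0$, by \eqref{Hol}. By Lemma \ref{lin1}, this equation has a solution in $L^p\cap L^{2^*}$, and only one solution in $L^{2^*}$. Hence $\psi\in L^p$. The same lemma with $X=L^p$ then gives $\|\psi\|_p\le C\|h\|_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
By Lemma \ref{lin2} and \eqref{Hol}, Lemma \ref{ift} applies to $\Phi_{j,b}$ on a ball centred at $W_{j,b}$, whose radius $\rho$ is independent of $b$ and of large $j$. It gives a zero $u_{j,b}$ with
\[
\|u_{j,b}-W_{j,b}\|\le C\|\Phi_{j,b}(W_{j,b})\|,
\]
and this tends to $0$ uniformly in $b$. Fix a large $j$ and let $b'\to b$. Eventually $\|u_{j,b}-W_{j,b'}\|\le\rho$, and then $\|u_{j,b'}-u_{j,b}\|\le C\|\Phi_{j,b'}(u_{j,b})\|$. The right side tends to $0$, because $P_{\Omega_{j,b'}}\to P_{\Omega_{j,b}}$ strongly by (M).
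\end{proof}

\section{A single hole: proof of Theorem \ref{one}}\label{single}

We first add a small potential that removes the degeneracy.

\begin{lemma}\label{stab}
There are $c,M>0$, depending only on $n$, such that the following holds. If $v\in C_c^\infty(D)\setminus\{0\}$ satisfies the hypotheses of Theorem \ref{one}, then there are $0\le V\in C_c(D)$, $V\not\equiv0$, and $\bar u\in H_0^1(D)$ with $-\Delta\bar u+V\bar u=f(\bar u)$ in $D$, such that $-\Delta+V-f'(\bar u)$ is injective on $H^1_0(D)$ and
\[
\|\bar u-v\|\le\frac\eta2,\qquad\int V\bar u^2\le\frac{\eta^2}{16},\qquad\int V\le\frac\eta2|D|^{\frac{n-2}n}.
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n$. Put $H=E^{2^*/2}$ and $\tau=c_1\eta^2/H$, with $c_1$ small. For $t\in[\tau,2\tau]$ let
\[
V=t|v|^{p-1},\qquad s=(1+t)^{\frac1{p-1}},\qquad\Psi(u)=u+G_D(Vu)-G_Df(u)\quad(u\in H^1_0(D)).
\]
Since $f(sv)=s(1+t)f(v)$ and $f'(sv)=p(1+t)|v|^{p-1}$, we have the identities
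\[
\Psi(sv)=s\big(v-G_Df(v)\big),\qquad\Psi'(sv)=I-\mu\,G_D|v|^{p-1},\qquad\mu=p+(p-1)t .
\]

Let $\mu_k$ be the eigenvalues of $-\Delta\phi=\mu_k|v|^{p-1}\phi$ in $H_0^1(D)$. By \eqref{CLR} and Sobolev's inequality, at most $CH$ of them lie below $4p$. We can therefore choose $t$ so that $|\mu-\mu_k|\ge c\tau/H$ for all $k$. The operator $\Psi'(sv)$ is self-adjoint, and its spectrum consists of $1$ and the numbers $1-\mu/\mu_k$. Hence $\|\Psi'(sv)^{-1}\|\le\Lambda:=CH/\tau$.

By \eqref{Hol}, $\|\Psi'(u)-\Psi'(sv)\|\le CH\|u-sv\|^\alpha$ when $\|u-sv\|\le1$. So Lemma \ref{ift} applies with $\rho=c_2(\tau/H^2)^{1/\alpha}$, provided that $s\|v-G_Df(v)\|\le\rho/(2\Lambda)$. Now $\|v-G_Df(v)\|$ is the norm of $\Delta v+f(v)$ in $H^1_0(D)^*$, and $\rho/\Lambda$ is a constant times a product of powers of $\eta$ and $1/E$. So this condition follows from the hypothesis, for suitable $c$ and $M$.

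We obtain a zero $\bar u$ of $\Psi$, with $\Psi'(\bar u)$ invertible and $\|\bar u-v\|\le\rho+C\tau\sqrt E$. By H\"older's inequality, $\int V\bar u^2\le C\tau H$ and $\int V\le C\tau H|D|^{\frac{n-2}n}$. The three bounds follow if $c_1$ is small.
\end{proof}

Nondegenerate solutions persist under weak convergence of Green operators, although the exponent is critical.

\begin{lemma}\label{persist}
Let $D_m$ be open sets and $R:L^{2_*}\to\DD$ a bounded operator such that $G_{D_m}h\rightharpoonup Rh$ in $\DD$ for every $h\in L^{2_*}$. Suppose that $u=Rf(u)$ and that $I-Rf'(u)$ is injective on $L^{2^*}$. Then for large $m$ there are nondegenerate solutions $u_m$ of \eqref{P} in $D_m$ with $u_m\to u$ in $L^{2^*}$. If $G_{D_m}h\to Rh$ in $\DD$ for every $h$, then $u_m\to u$ in $\DD$.
\end{lemma}

\begin{proof}
Put $S_m=G_{D_m}-R$. Since $|G_{D_m}h|\le G|h|\in L^{2^*}$, Rellich's theorem and dominated convergence give $S_mh\to0$ in $L^{2^*}$. The operators $G_{D_m}$, and hence $R$, are symmetric. So if $(h_m)$ is bounded in $L^{2_*}$, then $\int gS_mh_m=\int h_mS_mg\to0$ for all $g\in L^{2_*}$. Thus $S_mh_m\rightharpoonup0$ in $\DD$, and $f'(u)S_mh_m\to0$ in $L^{2_*}$ by compactness.

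This shows that $f'(u)S_m\to0$ in norm on $L^{2_*}$. By duality, $S_mf'(u)\to0$ in norm on $L^{2^*}$. Again by duality, $Rf'(u)$ is compact on $L^{2^*}$, so $I-Rf'(u)$ is invertible. Now apply Lemma \ref{ift} in $L^{2^*}$ to the map $w\mapsto w-G_{D_m}f(w)$ at $u$. The last assertion follows from $u_m=G_{D_m}f(u_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By density, after replacing $(E,\eta)$ by $(2E,\eta/2)$ and decreasing $c$, we may assume that $v\in C_c^\infty(D)\setminus\{0\}$. Take $V$ and $\bar u$ from Lemma \ref{stab}. Let $R$ be the inverse of $-\Delta+V$ on $H^1_0(D)$, and let $F_\ell$ be the finite unions of balls given by Lemma \ref{hom}. By Lemma \ref{persist}, along a sequence $\ell\to0$ there are nondegenerate solutions $u_\ell$ in $D\setminus F_\ell$ with $u_\ell\to\bar u$ in $L^{2^*}$. Then
\[
\|u_\ell\|^2=\int|u_\ell|^{2^*}\to\int|\bar u|^{2^*}=\|\bar u\|^2+\int V\bar u^2 .
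\]
Hence $u_\ell\rightharpoonup\bar u$ in $\DD$ and $\|u_\ell-\bar u\|^2\to\int V\bar u^2$. Fix $\ell$ so small that $\|u_\ell-v\|<\eta$ and $\capa F_\ell<\eta|D|^{\frac{n-2}n}$.

Since $D$ is connected and $n\ge3$, the balls of $F_\ell$ can be joined into a chain by disjoint smooth arcs in $D$, which meet the balls only at their endpoints, and orthogonally. Let $\Gamma$ be the union of these arcs. Thickening them gives smooth balls $K_m\supset F_\ell$ contained in the $1/m$-neighbourhood of $F_\ell\cup\Gamma$. As $\Gamma$ has zero capacity, $\capa K_m\to\capa F_\ell$, and $P_{D\setminus K_m}\to P_{D\setminus F_\ell}$ strongly by (M). Lemma \ref{persist} gives nondegenerate solutions in $D\setminus K_m$ that converge to $u_\ell$ in $\DD$. Take $K=K_m$ with $m$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{one} with $D=\R^n$ and $v=Q$. We obtain a smooth ball $K$ and a nondegenerate solution in $\R^n\setminus K$ within $\eta/2$ of $Q$. For any open sets $O_m\supset B(0,m)$, (M) gives $P_{O_m\setminus K}\to P_{\R^n\setminus K}$ strongly. Arguing by contradiction with Lemma \ref{persist}, we find $L\ge1$, with $K\subset B(0,L/2)$, such that
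\begin{itemize}
\item[$(*)$] for every open $O\supset B(0,L)$, problem \eqref{P} in $O\setminus K$ has a nondegenerate solution within $\eta$ of $Q$.
\end{itemize}
Taking $O=\ep^{-1}\Omega$ and rescaling proves (i).

For (ii), use the separability of $\DD$ to choose nonzero entire solutions $Q^m$ such that every tail of the sequence is dense in the set of all nonzero entire solutions. Let $K_m,L_m$ be given by $(*)$ for $Q^m$ and $\eta=1/m$. Choose disjoint closed balls $\overline B(x_m,\rho_m)\subset\Omega$ converging to a point of $\partial\Omega$, and put
\[
\la_m=\rho_m/L_m,\qquad\Omega^*=\Omega\setminus\bigcup_m(x_m+\la_mK_m).
\]
For each $m$, the set $\la_m^{-1}(\Omega^*-x_m)$ has the form $O\setminus K_m$ with $O\supset B(0,L_m)$. So $(*)$ gives a solution in $\Omega^*$ whose rescaling is within $1/m$ of $Q^m$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{ift}
Let $X$ be a Banach space, $\Phi:X\to X$ a $C^1$ map, and $B$ the closed ball with centre $w$ and radius $\rho$. Suppose that
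\[
\|\Phi'(w)^{-1}\|\le\Lambda,\qquad\sup_{u\in B}\|\Phi'(u)-\Phi'(w)\|\le\frac1{2\Lambda},\qquad\|\Phi(w)\|\le\frac\rho{2\Lambda}.
\]
Then $\Phi$ has a unique zero in $B$, $\Phi'$ is invertible on $B$, and $\|u-u'\|\le2\Lambda\|\Phi(u)-\Phi(u')\|$ for $u,u'\in B$.
\end{lemma}

\begin{proof}
The map $u\mapsto u-\Phi'(w)^{-1}\Phi(u)$ has derivative of norm at most $\frac12$ on $B$, and moves $w$ by at most $\rho/2$. So it is a contraction of $B$ into itself, and all three assertions follow.
\end{proof}

The last lemma is the construction of Cioranescu and Murat \cite{CM} with a variable density. We include a proof because $D$ may be unbounded.

\begin{lemma}\label{hom}
Let $0\le V\in C_c(D)$, $V\not\equiv0$. For small $\ell>0$ there are nonempty finite unions $F_\ell\subset D$ of disjoint closed balls with $\limsup_{\ell\to0}\capa F_\ell\le\int V$ and the following property. For each $h\in L^{2_*}$, $G_{D\setminus F_\ell}h$ converges weakly in $\DD$, as $\ell\to0$, to the solution $\phi\in H_0^1(D)$ of $-\Delta\phi+V\phi=h$.
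\end{lemma}

\begin{proof}
Let $z$ run over the points of $\ell\,\mathbb Z^n$ at which $V>0$, and let $C_z$ be the cube of side $\ell$ centred at $z$. Define $r_z$ by $\kappa r_z^{n-2}=V(z)\ell^n$, so that $r_z=o(\ell)$, and put $F_\ell=\bigcup_z\overline B(z,r_z)$. Then $\capa F_\ell\le\sum V(z)\ell^n\to\int V$.

Let $\chi_\ell$ be the continuous function that is $0$ on $F_\ell$, is $1$ outside the balls $B(z,\ell/2)$, and is harmonic in between. Its flux through $\partial B(z,\ell/2)$ from inside is
\[
m_z=\frac{\kappa}{r_z^{2-n}-(\ell/2)^{2-n}}=V(z)\ell^n(1+O(\ell^2)).
\]
Thus $\|1-\chi_\ell\|^2=\sum m_z$ is bounded, and $\|1-\chi_\ell\|_2=O(\ell)$ by Poincar\'e's inequality. In particular $\nabla\chi_\ell\rightharpoonup0$ in $L^2$.

Let $\phi_\ell=G_{D\setminus F_\ell}h$, and suppose that $\phi_\ell\rightharpoonup\phi\in H^1_0(D)$ along a subsequence. For $\zeta\in C_c^\infty(D)$, testing with $\zeta\chi_\ell$ gives
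\[
\int h\zeta\chi_\ell=\int\chi_\ell\nabla\phi_\ell\cdot\nabla\zeta-\int\phi_\ell\nabla\zeta\cdot\nabla\chi_\ell+\int\nabla(\zeta\phi_\ell)\cdot\nabla\chi_\ell .
\]
The first three integrals tend to $\int h\zeta$, $\int\nabla\phi\cdot\nabla\zeta$ and $0$. Since $\phi_\ell=0$ on $F_\ell$, the last one equals $\sum m_zA_z$, where $A_z$ is the mean of $\zeta\phi_\ell$ on $\partial B(z,\ell/2)$. By the trace and Poincar\'e inequalities, $A_z$ differs from the mean on $C_z$ by at most $C\ell^{1-n/2}\|\nabla(\zeta\phi_\ell)\|_{L^2(C_z)}$. There are $O(\ell^{-n})$ cubes, so these differences contribute $O(\ell)$ in total. Hence the last integral tends to $\int V\zeta\phi$. This shows that $-\Delta\phi+V\phi=h$, and uniqueness gives convergence of the whole family.
\end{proof}

\end{document}
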